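\documentclass[a4paper,10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[margin=33mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\one}{\mathbf 1}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\Vol}{\mathrm{vol}(\Gamma\backslash\HH)}
\DeclareMathOperator{\tr}{tr}

\title[The circle problem over Heegner points: a short proof]
{The hyperbolic circle problem over Heegner points: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

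\begin{abstract}
Chatzakos, Cherubini, Lester and Risager saved a factor $(\log X)^{1/6}$ over
Selberg's error term in the hyperbolic circle problem for two Heegner points of
different discriminants. We give a short proof of their theorem. It rests on an
exact formula for a twisted moment of Heegner periods, read off from the
pre-trace formula, and on a mollifier that is a product of quadratic
polynomials.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\Gamma=\mathrm{SL}_2(\Z)$ act on the upper half-plane $\HH$, with
hyperbolic distance $d_\HH$ and area $\mu$. The hyperbolic circle problem
concerns the size of
\[
 N(X;z,w)=\#\{\gamma\in\Gamma:\ 2\cosh d_\HH(z,\gamma w)\le X\}
\]
for fixed $z,w\in\HH$ and large $X$. Here $2\cosh d_\HH=4u+2$, where
$u(z,w)=|z-w|^2/(4\Im z\,\Im w)$. Selberg showed that
$N(X;z,w)=2\pi X/\Vol+O(X^{2/3})$, see \cite[Theorem 12.1]{Iw}. The error is
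expected to be $O(X^{1/2+\varepsilon})$, and evidence for this can be found in
\cite{PR,Ch}. For cocompact groups, Chatzakos and Dimakis \cite{CD} recently
reached this exponent for almost all pairs $z,w$, but their method does not
apply to a prescribed pair. The first improvement at prescribed points is due to
Chatzakos, Cherubini, Lester and Risager \cite{CCLR}.

\subsection{Main results and strategy of proof}
Our purpose is to give a simple proof of \cite[Theorem 1.1]{CCLR}. That theorem
is stated for squarefree discriminants. These are the odd fundamental
discriminants, and the even ones need no extra work here.

\begin{theorem}\label{thm:main}
Let $d\ne d'$ be negative fundamental discriminants, and let $z_d,z_{d'}$ be
Heegner points of these discriminants. As $X\to\infty$,
\[
 N(X;z_d,z_{d'})=\frac{2\pi}{\Vol}X
 +O_{d,d'}\left(\frac{X^{2/3}}{(\log X)^{1/6}}\right).
\]
\end{theorem}

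As in \cite{CCLR}, this is deduced from a saving over the local Weyl law. We
write $\int\cdots d\phi$ for integration over the whole spectrum, discrete and
continuous, taken with a Hecke eigenbasis (see Section \ref{sec:pretrace}).

\begin{theorem}\label{thm:frac}
For $z_d,z_{d'}$ as above and $T\ge2$,
\[
 \int_{|t_\phi|\le T}|\phi(z_d)\phi(z_{d'})|\,d\phi
 \ll_{d,d'}\frac{T^2}{(\log T)^{1/4}}.
\]
\end{theorem}

In \cite{CCLR} the cuspidal part of this bound is turned into a fractional
moment of Rankin--Selberg $L$-functions by Waldspurger's formula. A twisted
first moment of these $L$-functions is computed with the Kuznetsov formula, and
is then fed into the iterative method of Radziwi{\l}{\l} and Soundararajan
\cite{RS}. We keep from \cite{CCLR} the overall plan, the decomposition by class
group characters, and the use of two opposite mollifiers, including their
coefficients at the primes. The two long steps are replaced as follows.

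\begin{enumerate}
\item We work with the values $\phi(z_d)$ themselves. An integral matrix of
determinant $n$ moves a Heegner point either onto another given one of the same
discriminant, or to a distance $\gg_d n^{-1/2}$ from it. A kernel of small
support sees only the coincidences, and these are counted by ideals of norm $n$.
The result is a twisted moment formula with no error term
(Theorem \ref{thm:twisted}). The pre-trace formula with Hecke operators was used
at CM points by Iwaniec and Sarnak \cite{IS} and by Mili\'cevi\'c \cite{Mi} to
produce large values of eigenfunctions. Exact formulas of a similar kind for
holomorphic forms are due to Michel and Ramakrishnan \cite{MR}.

\item The mollifiers of \cite{RS,CCLR} are products of Taylor polynomials of the
exponential, of high and varying degree, over a few long blocks of primes. We
use many short blocks, and degree two on all of them. The identity
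\begin{equation}\label{eq:identity}
 (1+y+\tfrac12y^2)(1-y+\tfrac12y^2)=1+\tfrac14y^4
\end{equation}
then removes the need for exceptional sets, high moments and tail estimates. The
fact that such a product is at least $1$, for Taylor polynomials of any even
degree, was pointed out as a tool for moments by Gao \cite[Lemma 4.1]{Gao}.
Truncating block by block goes back to the Brun--Hooley sieve \cite{FH}. The
additional observation here is that, for suitable blocks, degree two already
loses only a constant factor (Lemma \ref{lem:blocks}).
\end{enumerate}

No result of \cite{CCLR} is used. We rely on the basic spectral theory of
$\Gamma\backslash\HH$, the ideal theory of quadratic fields and Mertens'
estimate. One sum over primes (Lemma \ref{lem:orthog}) is evaluated by class
field theory and Chebotarev's theorem. The Eisenstein series are treated
together with the cusp forms throughout.

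\subsection{Structure of the paper}
Section \ref{sec:prelim} collects the standard facts we need. The twisted moment
is computed in Section \ref{sec:twisted}. Theorem \ref{thm:frac} is proved in
Section \ref{sec:frac}, and Theorem \ref{thm:main} in Section \ref{sec:main}.
Implied constants may depend on $d$ and $d'$, and $p,q$ always denote primes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Heegner points}
The root in $\HH$ of a positive definite integral form $aX^2+bXY+cY^2$ of
discriminant $D$ is $z=(-b+i\sqrt{|D|})/(2a)$, and $|z|^2=c/a$. If $z'$ is the
root of a second such form, then
\begin{equation}\label{eq:distance}
 \cosh d_\HH(z,z')=\frac{|z|^2+|z'|^2-2\Re z\,\Re z'}{2\Im z\,\Im z'}
 =\frac{2ac'+2a'c-bb'}{\sqrt{DD'}}.
\end{equation}

Let $d<0$ be a fundamental discriminant and $K=\Q(\sqrt d)$. The Heegner points
of discriminant $d$ are the roots with $D=d$. For such a point the lattice
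$\Lambda_z=\Z z+\Z$ is a fractional ideal of $K$, and the stabilizer of $z$ in
$\Gamma$ has order $|\OK^*|$. The map $z\mapsto\Lambda_z$ induces a bijection
from the $\Gamma$-orbits of these points to the class group $\Cl_K$, see
\cite[\S7]{Cox}. We fix a point $z_\fa$ for each class $\fa$. Recall also that
two points of $\HH$ are $\Gamma$-equivalent exactly when their lattices are
homothetic.

\subsection{Class group characters}
For a character $\xi$ of $\Cl_K$ and a $\Gamma$-invariant function $\phi$ put
\[
 \lambda_\xi(n)=\sum_{\fc\subseteq\OK,\ N\fc=n}\xi(\fc),
 \qquad
 W_\xi(\phi)=\sum_{\fa\in\Cl_K}\overline{\xi(\fa)}\,\phi(z_\fa).
\]
The function $\lambda_\xi$ is multiplicative, and $|\lambda_\xi(n)|$ is at most
the number of divisors of $n$. It is real, since conjugate ideals lie in inverse
classes. Orthogonality of characters gives
\begin{equation}\label{eq:inversion}
 \phi(z_\fa)=\frac1{|\Cl_K|}\sum_\xi\xi(\fa)W_\xi(\phi).
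\end{equation}

\subsection{Hecke operators and the pre-trace formula}\label{sec:pretrace}
The facts in this subsection are in \cite[\S1.8, Chapter 7, \S8.5,
Chapter 11]{Iw}. Let $\phi_0=\Vol^{-1/2}$, let $(\phi_j)_{j\ge1}$ be an
orthonormal basis of Hecke--Maass cusp forms, and let $E(z,s)$ be the Eisenstein
series. The positive measure $d\phi$ is defined by
\[
 \int F(\phi)\,d\phi=\sum_{j\ge0}F(\phi_j)
 +\frac1{4\pi}\int_\R F\bigl(E(\cdot,\tfrac12+it)\bigr)\,dt .
\]
Write the Laplace eigenvalue of $\phi$ as $\frac14+t_\phi^2$. Then
$t_{\phi_0}=i/2$, and every other $t_\phi$ is real.

Let $\Gamma_n$ be the set of integral $2\times2$ matrices of determinant $n$.
Every $\phi$ above, including $\phi_0$ and the Eisenstein series, satisfies
\[
 \frac1{\sqrt n}\sum_{\alpha\in\Gamma\backslash\Gamma_n}\phi(\alpha z)
 =\lambda_\phi(n)\phi(z),
\]
where $\lambda_\phi$ is real and multiplicative, and
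$\lambda_\phi(p)^2=\lambda_\phi(p^2)+1$.

By a \emph{kernel} $k(z,w)$ we mean a real, bounded, measurable, compactly
supported function of $d_\HH(z,w)$. Its Selberg--Harish-Chandra transform $h$
satisfies $\int_\HH k(z,v)\phi(v)\,d\mu(v)=h(t_\phi)\phi(z)$. The convolution
$(k_1*k_2)(z,w)=\int_\HH k_1(z,v)k_2(v,w)\,d\mu(v)$ of two kernels is a kernel,
and its transform is the product of theirs. If $k=k_1*k_2$ has transform $h$,
then for all $n\ge1$ and $z,w\in\HH$
\begin{equation}\label{eq:pretrace}
 \int h(t_\phi)\lambda_\phi(n)\phi(z)\overline{\phi(w)}\,d\phi
 =\frac1{2\sqrt n}\sum_{\gamma\in\Gamma_n}k(\gamma z,w),
\end{equation}
and the integral converges absolutely. For $n=1$ this is the pre-trace formula.
For such $k$ it is just Parseval's identity for the functions
$\sum_{\gamma\in\Gamma}k_1(\gamma z,\cdot)$ and
$\sum_{\gamma\in\Gamma}k_2(\gamma w,\cdot)$, which are bounded and compactly
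supported on $\Gamma\backslash\HH$. The factor $\frac12$ is there because $-I$
acts trivially. For general $n$, replace $z$ by $\alpha z$ and sum over the
finitely many $\alpha\in\Gamma\backslash\Gamma_n$.

\subsection{The test function}
Let $\one_r$ be the indicator kernel of $d_\HH\le r$. By \cite[(1.62)]{Iw} its
transform is
\begin{equation}\label{eq:hr}
 h_r(t)=2^{5/2}\int_0^rf(s)\cos(ts)\,ds,\qquad f(s)=\sqrt{\cosh r-\cosh s},
\end{equation}
and $h_r(i/2)$ is the area $A_r=2\pi(\cosh r-1)\ge\pi r^2$ of a disc of radius
$r$. We need the standard estimate (compare \cite[Lemma 2.4]{Ch})
\begin{equation}\label{eq:hrbound}
 h_r(t)\ll(\sinh r)^{1/2}\min(r,|t|^{-1})^{3/2}\qquad(r>0,\ t\in\R).
\end{equation}
To check it, note that $f(s)\le\sqrt{(r-s)\sinh r}$, which settles the case
$|t|\le1/r$. For $t>1/r$, the integral in \eqref{eq:hr} equals
$t^{-1}\int_0^r|f'(s)|\sin(ts)\,ds$, and $|f'|$ is increasing. Split this last
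integral at $s_0=r-1/t$. The range $[s_0,r]$ gives at most $f(s_0)$ in absolute
value. By the second mean value theorem, $[0,s_0]$ gives at most
$2|f'(s_0)|/t\le2f(s_0)$. Since $f(s_0)\le(t^{-1}\sinh r)^{1/2}$ and $h_r$ is
even, \eqref{eq:hrbound} follows.

For $T\ge1$ we use the kernel $\kappa_T$ with transform $g_T$ given by
\[
 \kappa_T=A_{1/T}^{-2}\,\one_{1/T}*\one_{1/T},\qquad
 g_T(t)=\bigl(h_{1/T}(t)/h_{1/T}(i/2)\bigr)^2 .
\]
This kernel is non-negative, has total mass $g_T(i/2)=1$, vanishes for
$d_\HH>2/T$, and satisfies $\kappa_T(z,z)=A_{1/T}^{-1}$. For real $t$ we have
\begin{equation}\label{eq:g}
 0\le g_T(t)\ll\min(1,T/|t|)^3,
 \qquad\text{and}\qquad g_T(t)\gg1\quad\text{if }|t|\le T.
\end{equation}
The upper bound comes from \eqref{eq:hrbound}. The lower bound comes from
\eqref{eq:hr}, because $\cos(ts)\ge\cos1$ and $\cosh(s/2)\le\cosh\frac12$ when
$|t|\le T$ and $0\le s\le1/T$.

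\section{Twisted moment}\label{sec:twisted}

The following identity takes the place of the twisted first moment of
$L$-functions in \cite[Section 3]{CCLR}.

\begin{theorem}\label{thm:twisted}
Let $\xi$ be a character of $\Cl_K$, let $T\ge1$, and let
$1\le n\le T^2/(3|d|)$. Then
\[
 \int g_T(t_\phi)|W_\xi(\phi)|^2\lambda_\phi(n)\,d\phi
 =V\,\frac{\lambda_\xi(n)}{\sqrt n},
 \qquad\text{where}\quad V=\frac{|\OK^*|\,|\Cl_K|}{2A_{1/T}}\ll T^2 .
\]
\end{theorem}

\begin{proof}
After opening the square, \eqref{eq:pretrace} shows that the integral equals
\begin{equation}\label{eq:geometric}
 \frac1{2\sqrt n}\sum_{\fa,\fb\in\Cl_K}\xi(\fa^{-1}\fb)
 \sum_{\gamma\in\Gamma_n}\kappa_T(\gamma z_\fa,z_\fb).
\end{equation}
If $z_\fa$ is the root of the form $Q$ of discriminant $d$, then $\gamma z_\fa$
is the root of $Q\circ(n\gamma^{-1})$, a positive definite integral form of
discriminant $n^2d$. By \eqref{eq:distance}, the number
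$n|d|\cosh d_\HH(\gamma z_\fa,z_\fb)$ is therefore an integer. So
$\gamma z_\fa\ne z_\fb$ implies
\[
 \cosh d_\HH(\gamma z_\fa,z_\fb)\ge1+\frac1{n|d|}\ge1+\frac3{T^2}>\cosh\frac2T ,
\]
and such $\gamma$ contribute nothing. Each $\gamma$ with $\gamma z_\fa=z_\fb$
contributes $A_{1/T}^{-1}$ to the inner sum.

It remains to count these $\gamma$. Put $z=z_\fa$. The map
\[
 \gamma=\begin{pmatrix}a&b\\c&e\end{pmatrix}\longmapsto
 \Z(az+b)+\Z(cz+e)=(cz+e)\Lambda_{\gamma z}
\]
is a bijection from $\Gamma\backslash\Gamma_n$ to the sublattices of index $n$
in $\Lambda_z$. We have $\gamma z\in\Gamma z_\fb$ exactly when the sublattice is
homothetic to $\Lambda_{z_\fb}$, that is, when it is a fractional ideal in the
class $\fb$. These sublattices are the $\fc\Lambda_z$ with $\fc$ an integral
ideal of norm $n$ in the class $\fa^{-1}\fb$. Each of the corresponding cosets
contains $|\OK^*|$ matrices with $\gamma z=z_\fb$. Since $\fa^{-1}\fb$ runs
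$|\Cl_K|$ times over every class, \eqref{eq:geometric} equals
$V\lambda_\xi(n)/\sqrt n$.
\end{proof}

\section{Fractional moment}\label{sec:frac}

In this section $T\ge\max(16,3|d|,3|d'|)$ and $x=T^{1/4}$. In particular,
Theorem \ref{thm:twisted} applies to all $n\le T$, for both discriminants.

\subsection{The mollifier and the key inequality}
Divide the primes $p\le x$ into the blocks
\[
 I_\nu=\{p:\ x^{1/(\nu+1)^2}<p\le x^{1/\nu^2}\},\qquad\nu=1,2,\dots,
\]
of which only finitely many are non-empty. For real coefficients $\beta(p)$ with
$|\beta(p)|\le2$ define
\[
 P_\nu(\phi)=\sum_{p\in I_\nu}\frac{\beta(p)\lambda_\phi(p)}{\sqrt p},
 \qquad
 M_\beta(\phi)=\prod_{\nu\ge1}\Bigl(1+P_\nu(\phi)+\tfrac12P_\nu(\phi)^2\Bigr).
\]
Each $P_\nu(\phi)$ is real, so each factor is positive. By \eqref{eq:identity},
for every $\phi$,
\begin{equation}\label{eq:key}
 M_\beta(\phi)M_{-\beta}(\phi)\ge1 .
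\end{equation}

\subsection{Preliminary lemmas}
The blocks are chosen to meet two requirements. The exponents $1/\nu^2$ are
summable, which keeps the mollifier short. The masses
$\sigma_\nu=\sum_{p\in I_\nu}1/p$ are square-summable, which makes degree two
sufficient.

\begin{lemma}\label{lem:blocks}
We have $\sum_\nu\sigma_\nu^2\ll1$, uniformly in $x$.
\end{lemma}

\begin{proof}
Put $L=\log x$, so that $L/(4\nu^2)<\log p\le L/\nu^2$ for $p\in I_\nu$. Mertens'
estimate $\sum_{p\le y}(\log p)/p=\log y+O(1)$, valid for $y\ge1$, gives
\[
 \sigma_\nu\le\frac{4\nu^2}L\sum_{p\in I_\nu}\frac{\log p}p
 \le\frac{4\nu^2}L\Bigl(\frac{2L}{\nu^3}+O(1)\Bigr)
 \le C\Bigl(\frac1\nu+\frac{\nu^2}L\Bigr)
\]
with $C$ absolute. Multiply by $\sigma_\nu$, and use $\nu^2/L\le1/\log p$ for
$p\in I_\nu$ together with
$C\sigma_\nu/\nu\le\frac12\sigma_\nu^2+\frac12C^2/\nu^2$. This yields
\[
 \sigma_\nu^2\le\frac{C^2}{\nu^2}+2C\sum_{p\in I_\nu}\frac1{p\log p}.
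\]
Both $\sum_\nu1/\nu^2$ and $\sum_p1/(p\log p)$ converge.
\end{proof}

\begin{lemma}\label{lem:mollified}
For every class group character $\xi$ of $\Q(\sqrt d)$ or $\Q(\sqrt{d'})$,
\[
 \int g_T(t_\phi)|W_\xi(\phi)|^2M_\beta(\phi)\,d\phi
 \ll T^2\exp\biggl(\sum_{p\le x}
 \frac{\beta(p)\lambda_\xi(p)+\frac12\beta(p)^2}p\biggr).
\]
\end{lemma}

\begin{proof}
By the Hecke relations, the $\nu$th factor of $M_\beta(\phi)$ is
\[
 1+\sum_{p\in I_\nu}\frac{\beta(p)\lambda_\phi(p)}{\sqrt p}
 +\sum_{p\in I_\nu}\frac{\beta(p)^2}{2p}
 +\sum_{p,q\in I_\nu}\frac{\beta(p)\beta(q)\lambda_\phi(pq)}{2\sqrt{pq}},
\]
where the last sum includes $p=q$. The blocks are disjoint and $\lambda_\phi$ is
multiplicative. Multiplying out therefore expresses $M_\beta(\phi)$ as a linear
combination, with coefficients independent of $\phi$, of the $\lambda_\phi(n)$
with
\[
 n\le\prod_{\nu\ge1}x^{2/\nu^2}\le x^4=T .
\]
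By Theorem \ref{thm:twisted}, integration replaces each $\lambda_\phi(n)$ by
$V\lambda_\xi(n)/\sqrt n$. As $\lambda_\xi(n)/\sqrt n$ is also multiplicative,
the result factors again. The integral is thus exactly $V\prod_\nu(1+u_\nu)$,
where
\[
 u_\nu=\sum_{p\in I_\nu}\frac{\beta(p)\lambda_\xi(p)+\frac12\beta(p)^2}p
 +\sum_{p,q\in I_\nu}\frac{\beta(p)\beta(q)\lambda_\xi(pq)}{2pq}.
\]
The same computation for the $\nu$th factor alone, which is positive, shows that
$1+u_\nu\ge0$. Hence $\prod_\nu(1+u_\nu)\le\exp(\sum_\nu u_\nu)$. The double sum
in $u_\nu$ is at most $8\sigma_\nu^2$, so Lemma \ref{lem:blocks} completes the
proof.
\end{proof}

The hypothesis $d\neq d'$ enters only through the next lemma.

\begin{lemma}\label{lem:orthog}
Let $\xi$ and $\xi'$ be class group characters of $\Q(\sqrt d)$ and
$\Q(\sqrt{d'})$ respectively. Then
\[
 \sum_{p\le x}\frac{(\lambda_\xi(p)-\lambda_{\xi'}(p))^2}p\ge2\log\log x-O(1).
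\]
\end{lemma}

\begin{proof}
Let $G$ be the Galois group over $\Q$ of the compositum of the two Hilbert class
fields. By class field theory, $\xi$ is a character of the subgroup of $G$
fixing $\sqrt d$. The induced representation $\rho_\xi$ of $G$ has dimension
two, and for $p\nmid dd'$ it satisfies
\[
 \tr\rho_\xi(\Frob_p)=\lambda_\xi(p),\qquad
 \det\rho_\xi(\Frob_p)=\Bigl(\frac dp\Bigr),
\]
see \cite[\S7]{Se}. The same holds for $\xi'$ and $d'$. Chebotarev's theorem
\cite{LO} states that, for a class function $F$ on $G$ with mean value $m$, the
sum of $F(\Frob_p)$ over the unramified $p\le y$ is
$m\,y/\log y+O(y/(\log y)^2)$. Take $F=|\tr\rho_\xi-\tr\rho_{\xi'}|^2$. By
partial summation, the sum in the lemma is $m\log\log x+O(1)$.

Write $\tr\rho_\xi-\tr\rho_{\xi'}=\sum_\chi n_\chi\chi$ in terms of the
irreducible characters of $G$, so that $n_\chi\in\Z$ and $m=\sum_\chi n_\chi^2$.
The two representations have different determinants, so some $n_\chi$ is
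non-zero. They have the same dimension, so $\sum_\chi n_\chi\chi(1)=0$, and at
least two of the $n_\chi$ are non-zero. Hence $m\ge2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:frac}}
The integral in the theorem is finite and non-decreasing in $T$, so we may
assume that $T$ is as large as this section requires. Let $\xi,\xi'$ be as in
Lemma \ref{lem:orthog}, and take
$\beta(p)=\frac12(\lambda_{\xi'}(p)-\lambda_\xi(p))$. By \eqref{eq:key}, the
Cauchy--Schwarz inequality, and Lemmas \ref{lem:mollified} and \ref{lem:orthog},
\begin{align*}
 \Bigl(\int g_T\,|W_\xi W_{\xi'}|\,d\phi\Bigr)^2
 &\le\int g_T\,|W_\xi|^2M_\beta\,d\phi\cdot
     \int g_T\,|W_{\xi'}|^2M_{-\beta}\,d\phi\\
 &\ll T^4\exp\biggl(\sum_{p\le x}
   \frac{\beta(p)(\lambda_\xi(p)-\lambda_{\xi'}(p))+\beta(p)^2}p\biggr)\\
 &=T^4\exp\biggl(-\sum_{p\le x}
   \frac{(\lambda_\xi(p)-\lambda_{\xi'}(p))^2}{4p}\biggr)
 \ll\frac{T^4}{(\log T)^{1/2}}.
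\end{align*}
By \eqref{eq:inversion} we have
$|\phi(z_d)\phi(z_{d'})|\le\sum_{\xi,\xi'}|W_\xi(\phi)W_{\xi'}(\phi)|$. By
\eqref{eq:g} and $g_T(i/2)=1$, the weight $g_T(t_\phi)$ is non-negative, and is
$\gg1$ for $|t_\phi|\le T$. Taking square roots and summing over $\xi,\xi'$
proves the theorem. \qed

\section{Proof of the main theorem}\label{sec:main}

What remains is the usual smoothing argument, as in \cite{Ch} and
\cite[Section 5]{CCLR}. Write $z=z_d$ and $w=z_{d'}$. Let $X=2\cosh R$ be large,
and set
\[
 T=X^{1/3}(\log X)^{1/6}.
\]
The kernel $\kappa_T$ is non-negative, has mass one, and vanishes for
$d_\HH>2/T$. The triangle inequality therefore gives
\[
 \one_{R-2/T}*\kappa_T\le\one_R\le\one_{R+2/T}*\kappa_T .
\]
Since $N(X;z,w)=\sum_{\gamma\in\Gamma}\one_R(\gamma z,w)$, formula
\eqref{eq:pretrace} with $n=1$ places $N(X;z,w)$ between the two numbers
\begin{equation}\label{eq:smoothed}
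 2\int h_r(t_\phi)g_T(t_\phi)\phi(z)\overline{\phi(w)}\,d\phi,
 \qquad r=R\pm2/T .
\end{equation}
The constant function contributes
\[
 \frac{2A_r}{\Vol}=\frac{2\pi X}{\Vol}+O\Bigl(\frac XT\Bigr)
\]
to \eqref{eq:smoothed}. All other $t_\phi$ are real, and for real $t$ the bounds
\eqref{eq:hrbound} and \eqref{eq:g} give
\[
 h_r(t)g_T(t)\ll X^{1/2}\min(\log X,|t|^{-1})^{3/2}\min(1,T/|t|)^3 .
\]
The non-constant $\phi$ with $|t_\phi|\le1$ thus contribute
$O(X^{1/2}(\log X)^{3/2})$. We split the rest into the ranges
$U/2<|t_\phi|\le U$ with $U=2,4,8,\dots$, and apply Theorem \ref{thm:frac} to
each. Together they contribute
\[
 \ll X^{1/2}\sum_{U}\frac{U^{1/2}}{(\log U)^{1/4}}\min(1,T/U)^3
 \ll\frac{X^{1/2}T^{1/2}}{(\log T)^{1/4}},
\]
because the terms increase geometrically up to $U\asymp T$ and decrease
geometrically afterwards. Altogether,
\[
 N(X;z,w)=\frac{2\pi X}{\Vol}
 +O\biggl(\frac XT+\frac{X^{1/2}T^{1/2}}{(\log T)^{1/4}}
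 +X^{1/2}(\log X)^{3/2}\biggr).
\]
For our choice of $T$ the error is $O(X^{2/3}(\log X)^{-1/6})$, which proves
Theorem \ref{thm:main}. \qed

\end{document}
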